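\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\begin{center}
\begin{Large}
Global dNLS Flow on Discrete Space Curves without Decay
\end{Large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The dNLS flow of Hirose, Inoguchi, Kajiwara, Matsuura and Ohta is a fully discrete model of vortex filament motion. It was formulated for asymptotically straight curves, on the assumption that the implicit discrete nonlinear Schr\"odinger equation (dNLS) can be solved. We remove the decay condition and solve the initial value problem. Every closed or infinite curve with edge length $\epsilon$ and turning angles at most $K$ has a unique global flow, under a natural extension of the original boundary condition, provided that the time step satisfies $|\delta|<\epsilon^2(1-\sin\frac K2)\big/\big(2\sqrt{\sin\frac K2}\big)$. This bound is sharp. For random curves with a Gibbs distribution, the flow exists for every time step and preserves the distribution. We also express the solution for general initial curves by finite determinants.
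\end{abstract}

\section{Introduction}
A thin vortex filament $\gamma(x,t)\in\mathbb R^3$, with arc-length $x$, moves to leading order by the local induction equation (LIE)
\begin{equation}
\frac{\partial\gamma}{\partial t}=\frac{\partial\gamma}{\partial x}\times\frac{\partial^2\gamma}{\partial x^2}.
\end{equation}
Hasimoto \cite{Has} found that its complex curvature satisfies the nonlinear Schr\"odinger equation, so that LIE is integrable.

Several discretizations keep this structure. Continuous motions of polygons lead to the Ablowitz--Ladik lattice \cite{DS}. Hoffmann \cite{Ho1,Ho2} discretized time by B\"acklund transformations of polygons, and Pinkall, Springborn and Wei{\ss}mann \cite{PSW} extended this construction to arbitrary edge lengths. For a closed polygon, one selects at each step one of the generically two closed transforms. Hirose, Inoguchi, Kajiwara, Matsuura and Ohta \cite{H1} introduced the \emph{dNLS flow}, in which the complex curvature itself obeys the discrete nonlinear Schr\"odinger equation (dNLS) of \cite{AL}. Full proofs appeared in \cite{H2}.

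The main theorem of \cite{H1,H2} is conditional. If dNLS has a solution which decays at both ends, and if its auxiliary field $\Gamma$ tends to one of two special values at each end, then this solution defines an isoperimetric deformation. The theorem does not assert that such a solution exists or is unique, and it does not cover closed, helical, almost periodic or random curves. The accompanying determinant formulas describe soliton solutions. For breathers and rogue waves of dNLS, see \cite{OF}.

In this paper, we replace the boundary condition by one which makes sense for every curve. We prove global existence and uniqueness under an explicit bound on the time step (Theorem \ref{thm:main}), and show that the bound cannot be raised even for decaying or for closed curves (Theorem \ref{thm:sharp}). For Gibbs-distributed curves, whose curvature is unbounded, no restriction on the time step is needed (Theorem \ref{thm:gibbs}). Finally, we give $\tau$ function formulas for every solution in Theorem \ref{thm:main} (Theorem \ref{thm:tau}).

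We build on several earlier ideas. The transformation in Lemma \ref{lem:step} is Hoffmann's B\"acklund transformation with rhombic faces, which he already viewed as a binormal motion plus a shift \cite{Ho2}. Weyl functions for its linear problem are studied in \cite{KS}. Lemma \ref{lem:weyl} is a variant of Schur's algorithm, and is analogous to the fact that a curvature bound makes the bicycle monodromy of a plane curve hyperbolic \cite{BHT}. Selection of a canonical auxiliary field, and invariant measures, were treated for discrete KdV- and Toda-type systems in \cite{CS,CST}. Invariance of the Gibbs measure in continuous time is due to Angelopoulos, Killip and Visan \cite{AKV}. Repeated Darboux transformations at a single spectral point appear in \cite{GLL}.

\section{dNLS flow on general discrete space curves}
By a \emph{curve} we mean a sequence $\gamma_n\in\mathbb R^3$, $n\in\mathbb Z$, such that $T_n=(\gamma_{n+1}-\gamma_n)/\epsilon$ is a unit vector and the angle $\kappa_n$ between $T_{n-1}$ and $T_n$ lies in $[0,\pi)$. To allow $\kappa_n=0$, we use the parallel frame in $\mathrm{SU}(2)$ form. We write $*$ for complex conjugation and $\dagger$ for the adjoint. For $X\in\mathbb R^3$ put
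\[
\widehat X=\begin{bmatrix}X_1&X_2-\ii X_3\\ X_2+\ii X_3&-X_1\end{bmatrix},\qquad \Pi(X)=\frac{1+\widehat X}{2}.
\]
Unit vectors $X$ correspond bijectively to orthogonal projectors $\Pi(X)$ of rank one. Choose unit vectors $t_n\in\mathbb C^2$ with $\Pi(T_n)=t_nt_n^\dagger$ and $t_{n-1}^\dagger t_n=\cos\frac{\kappa_n}2$, and complete them to $\phi_n=[t_n,t_n^\perp]\in\mathrm{SU}(2)$. Then
\begin{equation}\label{eq:frame}
\phi_n=\phi_{n-1}R(q_n),\quad
R(q)=\frac1{\sqrt{1+|q|^2}}\begin{bmatrix}1&-q^*\\ q&1\end{bmatrix},\quad
q_n=\frac{\det[t_{n-1},t_n]}{t_{n-1}^\dagger t_n}.
\end{equation}
Let $[x,\xi]_n$ denote the vector $X$ with $\phi_n^{-1}\widehat X\phi_n=\left[\begin{smallmatrix}x&\xi^*\\ \xi&-x\end{smallmatrix}\right]$, and write $q_n=\tan\frac{\kappa_n}2e^{\ii\Lambda_n}$. Where the Frenet frame is defined, it consists of $[1,0]_n$, $[0,e^{\ii\Lambda_n}]_n$, $[0,\ii e^{\ii\Lambda_n}]_n$, and $\Lambda_{n-1}-\Lambda_n$ is the torsion angle. Thus $u_n=q_n/\epsilon$ is the complex curvature of \cite{H1}. It is determined by the curve up to a constant phase.

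Fix a time step $\delta\ne0$ and put
\[
k=\frac{\epsilon^2}{\delta},\qquad w=1+\ii k,\qquad a=|w|>1.
\]
When discussing one step, we abbreviate $q_n=\epsilon u_n^m$, $p_n=\epsilon u_n^{m+1}$ and $W_n=(1+|q_n|^2)\Gamma_n^m\in\mathbb R\setminus\{0\}$. Then dNLS is
\begin{equation}\label{eq:dnls}
w^*p_n+wq_n=W_n(q_{n+1}+p_{n-1}),\qquad
\frac{W_{n+1}}{W_n}=\frac{1+|q_{n+1}|^2}{1+|p_n|^2},
\end{equation}
and the deformation $\gamma\mapsto\widetilde\gamma$ of \cite[Theorem 2.1]{H1} is
\begin{equation}\label{eq:flow}
\widetilde\gamma_n=\gamma_n+\frac{2\epsilon}{k^2}\,[W_n-1,\ \xi_n]_n,\qquad \xi_n=wq_n-W_np_{n-1}.
\end{equation}
We call a solution of \eqref{eq:dnls}, and its deformation, \emph{admissible} if
\begin{equation}\label{eq:adm}
|\xi_n|^2=(W_n-1)(a^2-W_n)\quad\text{for all }n.
\end{equation}
This is equivalent to $|\widetilde\gamma_n-\gamma_{n+1}|=\epsilon$. It implies $1\le W_n\le a^2$ and $W_n=1+\frac{\epsilon^2}{4\delta^2}|\widetilde\gamma_n-\gamma_n|^2$. An admissible deformation is called \emph{slow} if
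\begin{equation}\label{eq:slow}
\lim_{N\to\infty}\prod_{n=-N}^{-1}\frac{W_n}{a}=0.
\end{equation}
The two boundary values allowed in \cite{H1} are $1$ and $a^2$, and $a$ is their geometric mean. Condition \eqref{eq:slow} extends the condition $\Gamma_{-\infty}=1$ (see Remark \ref{rem}). For $0<K<\pi$ define
\begin{equation}
\delta_*(K)=\epsilon^2\,\frac{1-\sin\frac K2}{2\sqrt{\sin\frac K2}}.
\end{equation}
This function decreases continuously from $\infty$ to $0$. Our main results are the following.

\begin{thm}[Global dNLS flow]\label{thm:main}\hfill\\
Let $0<|\delta|<\delta_*(K)$, and let $\gamma^0$ be a curve with $\limsup_{n\to-\infty}\kappa_n^0\le K$.
\begin{enumerate}
\item There is exactly one sequence of curves $\gamma^m$, $m\ge0$, in which $\gamma^{m+1}$ is a slow deformation of $\gamma^m$. In particular all edges have length $\epsilon$ and no angle reaches $\pi$. The complex curvatures $u_n^m$ solve dNLS.
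\item If $\gamma^0_{n+N}=g\gamma_n^0$ for all $n$ and a proper Euclidean motion $g$, then the same holds for every $\gamma^m$. In particular, closed curves remain closed.
\item On the set of data with $\kappa_n^0\le K$ for all $n$, we have
\[
(u_n^m,\Gamma_n^m)=\mathcal F_m\big((u^0_{n+j})_{j\le m}\big),
\]
where $\mathcal F_m$ is continuous in the product topology and $\mathcal F_m(0)=(0,1)$. Hence, for each $m$, $u^m$ is bounded, depends uniformly continuously on $u^0$ in the supremum norm, and is almost periodic if $u^0$ is. If $u_n^0\to0$ as $n\to\pm\infty$, then $u_n^m\to0$ and $\Gamma_n^m\to1$.
\end{enumerate}
\end{thm}

\begin{thm}[Sharpness]\label{thm:sharp}\hfill
\begin{enumerate}
\item If $|\delta|\ge\delta_*(K)$, some helix with angles at most $K$ has no slow deformation.
\item If $|\delta|>\delta_*(K)$, there is a curve with finitely supported curvature and angles at most $K$ for which dNLS has no decaying solution with $\Gamma_{-\infty}=\Gamma_{\infty}\in\{1,a^2\}$.
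\item If $|\delta|>\delta_*(K)$, then for arbitrarily large $N$ there is no continuous map assigning an $N$-periodic admissible deformation to every closed $N$-gon with angles at most $K$.
\end{enumerate}
\end{thm}

For $\beta>-1$, let the $q_n$ be independent with density $\frac{1+\beta}\pi(1+|q|^2)^{-2-\beta}$ on $\mathbb C$, and let $\phi_0$ be Haar distributed and independent of them. Then $(T_n)$ is a stationary Markov chain on $S^2$, with transition density $(1+\beta)\cos^{2\beta}\frac\kappa2$ relative to normalized area. Its law $\mu_\beta$ is the Gibbs measure for the energy $\sum\log(1+|q_n|^2)$; compare \cite{AKV}.

\begin{thm}[Random curves]\label{thm:gibbs}\hfill\\
Let $\delta\ne0$ and $\beta>-1$ be arbitrary. For $\mu_\beta$-almost every initial curve, the conclusion of Theorem \ref{thm:main}(1) holds. Moreover, $(T_n^m)_{n\in\mathbb Z}$ has law $\mu_\beta$ for every $m\ge0$.
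\end{thm}

\begin{rem}\label{rem}\hfill\rm
\begin{enumerate}
\item The quantity $I_n=\{|\xi_n|^2-(W_n-1)(a^2-W_n)\}/W_n$ does not depend on $n$; compare \cite{H2,Ts}. Indeed, the first equation of \eqref{eq:dnls} says that $\xi_n=W_nq_{n+1}-w^*p_n$, and by the second, both $I_n$ and $I_{n+1}$ equal
\[
W_n(1+|q_{n+1}|^2)+\frac{a^2(1+|p_n|^2)}{W_n}-2\Re(wq_{n+1}p_n^*)-a^2-1.
\]
So the boundary conditions of \cite{H1} imply admissibility, and if $\Gamma_{-\infty}=1$ the deformation is slow.
\item If $u_n^0\to0$ as $n\to-\infty$, at any rate, then $K$ can be taken arbitrarily small. Theorem \ref{thm:main}(1) then applies for every $\delta$, with no condition at $+\infty$.
\item The bound $\kappa_n\le K$ is not preserved. Suppose that $q_n=0$ for $n<0$ and $|q_0|=|q_1|=Q$. For a suitable phase of $q_1$, formulas \eqref{eq:ric} and \eqref{eq:Wxi} below give the slow deformation
\[
|p_0|=Q\,\frac{a+k^2+aQ^2}{a^2+Q^2}>Q.
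\]
Theorem \ref{thm:main} therefore does not follow by repeating its first step.
\end{enumerate}
\end{rem}

The proofs use a Lax pair with a spectral parameter $z$. Put
\[
z_0=\frac1{w^*},\qquad b(z)=\frac{1-w^*z}{w-z},\qquad L(X;z)=\Pi(X)+z\,\Pi(-X),
\]
and $L_n(z)=L(T_n;z)$. The function $b$ is an automorphism of the unit disc, with $b(z_0)=0$, $b(0)=1/w$ and $b(1)=b'(1)=1$. Consider the linear problem
\begin{equation}\label{eq:lin}
\psi_{n+1}=L_n(z)\psi_n .
\end{equation}
If we write $\psi_{n+1}\propto\phi_n(1,\zeta_n)^{\mathrm T}$ with $\zeta_n\in\mathbb C\cup\{\infty\}$, then \eqref{eq:frame} turns it into
\begin{equation}\label{eq:ric}
\zeta_n=z\,\frac{\zeta_{n-1}-q_n}{1+q_n^*\zeta_{n-1}}.
\end{equation}

\begin{lemma}\label{lem:step}
The admissible deformations of a curve correspond bijectively to the nonzero solutions $\psi$ of \eqref{eq:lin} at $z=z_0$, up to a constant factor. If $Y_n$ is the unit vector with $\Pi(Y_n)\psi_{n+1}=\psi_{n+1}$, then
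\begin{equation}\label{eq:geo}
\widetilde\gamma_n=\gamma_{n+1}-\epsilon Y_n,\qquad W_n=|\psi_n|^2/|\psi_{n+1}|^2 .
\end{equation}
Moreover $\widetilde\gamma$ is a curve, and $D_n(z)=\Pi(-Y_n)+b(z)\Pi(Y_n)$ satisfies
\begin{equation}\label{eq:lax}
D_{n+1}L_{n+1}=\widetilde L_nD_n .
\end{equation}
The complex curvature of $\widetilde\gamma$ is $p_n/\epsilon$, in a frame for which
\begin{equation}\label{eq:tt}
\widetilde t_{n-1}\in\mathbb R_{>0}\,wD_n(0)t_n,\qquad
\widetilde t_n\in\mathbb R_{>0}\,w\big(D_n(0)^\dagger\big)^{-1}t_{n+1}.
\end{equation}
\end{lemma}

\begin{proof}
Given $\psi$, define
\begin{equation}\label{eq:Wxi}
W_n=\frac{1+a^2|\zeta_n|^2}{1+|\zeta_n|^2},\qquad
\xi_n=-\frac{k^2\zeta_n}{1+|\zeta_n|^2},\qquad
p_n=\frac{W_nq_{n+1}-\xi_n}{w^*}.
\end{equation}
These are continuous on the Riemann sphere, so identities need only be checked for finite values of the $\zeta$'s. Equation \eqref{eq:adm} holds. So does \eqref{eq:geo}, because $Y_n=T_n-2k^{-2}[W_n-1,\xi_n]_n$ and $L_n(z_0)^{-1}\phi_n=\phi_n\operatorname{diag}(1,w^*)$.

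Write $q=q_{n+1}$, $\zeta=\zeta_n$ and $\eta=(\zeta-q)/(1+q^*\zeta)=w^*\zeta_{n+1}$. Then
\[
w^*\,\frac{wq-\xi_{n+1}}{W_{n+1}}=q+k^2\frac{q+\eta}{1+|\eta|^2}
=q+k^2\frac{\zeta(1+q\zeta^*)}{1+|\zeta|^2}=w^*p_n .
\]
Hence $\xi_n$ agrees with its definition in \eqref{eq:flow}, and the first equation of \eqref{eq:dnls} holds.

Next let $V(z)=D_{n+1}L_{n+1}D_n^{-1}$. Its only possible finite poles are $z_0$ and $w$. The first is removable, since $\Pi(-Y_{n+1})L_{n+1}(z_0)\Pi(Y_n)=0$. The second is removable, since $L_{n+1}(w)=(L_{n+1}(z_0)^\dagger)^{-1}$ gives $\Pi(Y_{n+1})L_{n+1}(w)\Pi(-Y_n)=0$. As $V=O(z)$ at infinity and $V(1)=1$, we have $V=P+z(1-P)$ for a constant matrix $P$. Unitarity on $|z|=1$ gives $P^\dagger(1-P)=0$, and $\det V=z$. Thus $P=\Pi(X)$ for a unit vector $X$. Differentiation at $z=1$ yields
\begin{equation}\label{eq:rhomb}
X=T_{n+1}+Y_n-Y_{n+1}=(\widetilde\gamma_{n+1}-\widetilde\gamma_n)/\epsilon .
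\end{equation}
This proves isoperimetricity and \eqref{eq:lax}.

Put $x_n=D_n(0)t_n$ and $y_n=(D_n(0)^\dagger)^{-1}t_{n+1}$. Since $V(0)=x_{n+1}y_n^\dagger=\Pi(\widetilde T_n)$, we have $y_n=x_{n+1}/|x_{n+1}|^2$. In the basis $\phi_nR(\zeta)$, the coordinates of $x_n$ and of $y_n/(t_n^\dagger t_{n+1})$ are
\[
\frac{(1/w,\ -\zeta)}{\sqrt{1+|\zeta|^2}}
\qquad\text{and}\qquad
\frac{(w^*(1+\zeta^*q),\ q-\zeta)}{\sqrt{1+|\zeta|^2}}.
\]
Therefore $|x_n|^2=W_n/a^2$, $x_n^\dagger y_n=t_n^\dagger t_{n+1}$ and $\det[x_n,y_n]=(w^*/w)\,p_n\,t_n^\dagger t_{n+1}$. The unit vectors $\widetilde t_{n-1}=wx_n/\sqrt{W_n}$ thus satisfy \eqref{eq:tt} and
\[
\widetilde t_{n-1}^{\,\dagger}\widetilde t_n=\sqrt{W_{n+1}/W_n}\;t_n^\dagger t_{n+1}>0,\qquad
\det[\widetilde t_{n-1},\widetilde t_n]=p_n\,\widetilde t_{n-1}^{\,\dagger}\widetilde t_n .
\]
So $\widetilde\kappa_n<\pi$, the new curvature is $p_n/\epsilon$, and the second equation of \eqref{eq:dnls} holds.

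Conversely, a pair $(W_0,\xi_0)$ satisfying \eqref{eq:adm} has the form \eqref{eq:Wxi} for exactly one $\zeta_0$. The relations $\xi_n=W_nq_{n+1}-w^*p_n=wq_n-W_np_{n-1}$ and the second equation of \eqref{eq:dnls} determine the solution from $(W_0,\xi_0)$, recursively in both directions. It is therefore the solution constructed above.
\end{proof}

Put
\[
\rho=\tan\frac{\pi-K}4,\qquad r=r(K)=\rho^2=\frac{1-\sin\frac K2}{1+\sin\frac K2}.
\]
Since $r^{-2}-1=\epsilon^4/\delta_*(K)^2$, the inequality $|\delta|<\delta_*(K)$ is equivalent to $ar>1$, that is, to $|z_0|<r$.

\begin{lemma}\label{lem:weyl}
If $\kappa_n\le K$ and $|z|<r$, then \eqref{eq:ric} maps the disc $\Delta=\{|\zeta|<\rho\}$ into itself. If $\kappa_n\le K$ for all $n\le n_0$, then the solution started from $\zeta_{-J}=0$ converges as $J\to\infty$ to a solution $\zeta_n(z)$, $n\le n_0$, which is holomorphic in $|z|<r$ and satisfies $|\zeta_n(z)|\le|z|/\rho$. The convergence is locally uniform in $z$ and uniform in the curve.
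\end{lemma}

\begin{proof}
The map $\zeta\mapsto(\zeta-q_n)/(1+q_n^*\zeta)$ rotates the Riemann sphere by $\kappa_n$. It changes $2\arctan|\zeta|$ by at most $K$, so it maps $\Delta$ into the open disc of radius $\tan\frac{\pi+K}4=1/\rho$. Thus \eqref{eq:ric} is $z/r$ times a holomorphic self-map of $\Delta$. Its image lies in $|\zeta|\le|z|/\rho$, and by the Schwarz--Pick lemma it contracts the hyperbolic metric of $\Delta$ by the factor $|z|/r$. All assertions follow.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:main}}
We first show that any curve has at most one slow deformation, for any $\delta$. By \eqref{eq:geo}, the product in \eqref{eq:slow} is $a^{-N}|\psi_{-N}|^2/|\psi_0|^2$. Since $\det L_n(z_0)=z_0$, two independent solutions satisfy
\begin{equation}\label{eq:wr}
a^{-N}|\psi_{-N}|^2\cdot a^{-N}|\psi'_{-N}|^2\ge|\det[\psi_0,\psi_0']|^2>0 .
\end{equation}
So they cannot both be slow. Slowness is invariant under proper motions and under shifts of $n$. Hence statement 2 follows from statement 1.

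For existence, we enlarge $K$ slightly and assume that $\kappa_n^0\le K$ for $n\le n_0$. Lemma \ref{lem:weyl} gives a solution $\Psi_n^0(z)$ of \eqref{eq:lin}, holomorphic in $|z|<r$, as follows. For $n\le n_0+1$ put
\[
\Psi_n^0=c_n\,\phi_{n-1}\begin{bmatrix}1\\ \zeta_{n-1}\end{bmatrix},\qquad
c_{n_0+1}=1,\qquad
\frac{c_{n+1}}{c_n}=\frac{1+q_n^*\zeta_{n-1}}{\sqrt{1+|q_n|^2}}\quad(n\le n_0).
\]
The $c_n$ are holomorphic and have no zeros, because $\rho\tan\frac K2<1$. For larger $n$, define $\Psi_n^0$ by \eqref{eq:lin}.

For $n\le n_0$ we have $|\zeta_n(z_0)|^2\le1/(a^2r)<1/a$. The function $W_n$ in \eqref{eq:Wxi} increases with $|\zeta_n|^2$ and equals $a$ at $|\zeta_n|^2=1/a$. Hence $\sup_{n\le n_0}W_n<a$, and
\begin{equation}\label{eq:dec}
a^{-N}|\Psi^0_{-N}(z_0)|^2\to0\qquad(N\to\infty).
\end{equation}

Suppose that we have constructed $\gamma^m$ and a solution $\Psi^m$ of its linear problem, holomorphic in $|z|<r$ and nonzero at $z_0$. Let $\gamma^{m+1}$, $Y_n^m$ and $D_n^m$ be given by Lemma \ref{lem:step} with $\psi=\Psi^m(z_0)$, and put
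\begin{equation}\label{eq:iter}
\Psi_n^{m+1}=b^{-1}D_n^m\Psi^m_{n+1}=\Pi(Y_n^m)\Psi_{n+1}^m+b^{-1}\Pi(-Y_n^m)\Psi^m_{n+1}.
\end{equation}
This is holomorphic, since $\Pi(-Y^m_n)\Psi^m_{n+1}$ vanishes at $z_0$. By \eqref{eq:lax} it solves the linear problem of $\gamma^{m+1}$. The two terms in \eqref{eq:iter} are orthogonal, so
\[
|\Psi^m_{n+1}|\le|\Psi_n^{m+1}|\le|b|^{-1}|\Psi^m_{n+1}| .
\]
In particular $\Psi^{m+1}_n(z_0)\ne0$, and the construction continues for all $m$.

It remains to see that every step is slow. Fix $r'\in(1/a,r)$ and let $b_0=\min_{|z|=r'}|b|>0$. For $n+m\le n_0+1$, the holomorphic vector $\Psi_n^m/c_{n+m}$ has norm at most $\sqrt2\,b_0^{-m}$ on $|z|=r'$. The maximum principle gives
\[
|\Psi_n^m(z_0)|\le\sqrt2\,b_0^{-m}|c_{n+m}(z_0)|\le\sqrt2\,b_0^{-m}|\Psi^0_{n+m}(z_0)| .
\]
So \eqref{eq:dec} holds for $\Psi^m$ as well. This proves statement 1.

For statement 3, note that multiplying $\Psi^0_{n+m}$ by a holomorphic scalar which is nonzero at $z_0$ does not change the matrices $D$ that produce $\Psi^m_n$ from it. By \eqref{eq:iter}, \eqref{eq:tt} and \eqref{eq:Wxi}, the pair $(u_n^m,\Gamma_n^m)$ is obtained from $u^0_{n+m}$ and the functions $\zeta_{n+m-1},\zeta_{n+m}$ by finitely many operations, which do not depend on $n$. These operations are continuous for locally uniform convergence; for division by $b$ this follows from the maximum principle. By Lemma \ref{lem:weyl}, $\zeta_l$ depends continuously on $(u^0_j)_{j\le l}$ in the product topology. This gives $\mathcal F_m$, and zero data give $\zeta=0$, $u^m=0$, $\Gamma^m=1$. The remaining assertions hold because the domain of $\mathcal F_m$ is a compact product of discs. \qquad$\square$

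\paragraph{Proof of Theorem \ref{thm:sharp}}
Throughout this proof $z=z_0=e^{\ii\omega}/a$.

(1) Choose $K_1\le K$ with $ar(K_1)=1$, and let $q_n=-e^{\ii(n-1)\omega}\tan\frac{K_1}2$. Then $\zeta_n=e^{\ii n\omega}\tan\frac{\pi-K_1}4$ solves \eqref{eq:ric} and has $W_n=a$ for all $n$. This solution is not slow, and by \eqref{eq:wr} no other solution is.

(2) Choose $K_1<K$ with $ar(K_1)<1$. Put $q_n=\zeta_n=0$ for $n\le0$, and write $\theta_n=2\arctan|\zeta_n|$. For $n\ge1$, as long as $\theta_{n-1}+K_1<\pi$, take $\kappa_n=K_1$ and choose the phase of $q_n$ so that $|\zeta_n|=a^{-1}\tan\frac{\theta_{n-1}+K_1}2$. For $0\le\theta<\pi-K_1$ we have
\[
\frac{\tan\frac\theta2}{\tan\frac{\theta+K_1}2}
=\frac{\sin(\theta+\frac{K_1}2)-\sin\frac{K_1}2}{\sin(\theta+\frac{K_1}2)+\sin\frac{K_1}2}\le r(K_1).
\]
So $\zeta_1\neq0$ and $|\zeta_n|\ge|\zeta_{n-1}|/(ar(K_1))$. Hence there is a first $\ell$ with $\theta_{\ell-1}+K_1\ge\pi$. Put $q_\ell=-1/\zeta_{\ell-1}^*$, so that $\kappa_\ell=\pi-\theta_{\ell-1}\le K_1$, and put $q_n=0$ for $n>\ell$. Then $\zeta_n=\infty$ for $n\ge\ell$. This solution has $\Gamma_{-\infty}=1$ and $\Gamma_\infty=a^2$.

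By Remark \ref{rem}(1), any solution as in the statement is admissible. If it has $\Gamma_{-\infty}=1$, it is slow, so it is the solution just constructed. If it has $\Gamma_\infty=a^2$, then its $\zeta_\ell$ is $\infty$, since otherwise $\zeta_n=z_0^{n-\ell}\zeta_\ell\to0$. It is then again the same solution. In both cases $\Gamma_{-\infty}\ne\Gamma_\infty$.

(3) We embed the preceding example in a family of closed curves. Put $A=L_{\ell-1}\cdots L_1$. The equality $\zeta_\ell=\infty$ means that $t_\ell^\dagger At_0=0$.

Choose $K_0\le K$ with $ar(K_0)>1$. Call a list of unit vectors $X_0,\dots,X_j$ \emph{gentle} if consecutive angles are less than $K_0$. If $\Pi(X_i)=x_ix_i^\dagger$, the invariant disc of Lemma \ref{lem:weyl} shows that a gentle list satisfies
\begin{equation}\label{eq:gentle}
x_j^\dagger L(X_{j-1};z_0)\cdots L(X_1;z_0)\,x_0\ne0 .
\end{equation}
For a list $\mathcal G$, let $\overline{\mathcal G}$ be $-\mathcal G$ in reverse order. Fix a list $\mathcal C$ such that $(T_\ell,\mathcal C,-T_\ell)$ is gentle, and a list $\mathcal G$ ending in $-T_\ell$ such that $(-T_0,\mathcal G)$ is gentle. Put $\mathcal C'=(\mathcal G,-\mathcal C,\overline{\mathcal G})$ and $\mathcal A=(T_1,\dots,T_{\ell-1})$. Then $(-T_0,\mathcal C',T_0)$ is gentle.

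For $s\in\mathbb C$ with $|s|\le s_0$, put $x=(t_\ell+st_\ell^\perp)/\sqrt{1+|s|^2}$ and $\Pi(X)=xx^\dagger$. Consider the cyclic list of tangents
\[
(T_0)^J,\ \mathcal A,\ (X)^J,\ \mathcal C,\ (-X)^J,\ \overline{\mathcal A},\ (-T_0)^J,\ \mathcal C',
\]
where the exponent denotes repetition. Its sum is zero, so it defines a closed polygon. For small $s_0$, all its angles are at most $K$, and $(X,\mathcal C,-X)$ is gentle.

Let $M_J(s)$ be the product of the matrices $L$ around the polygon, and let $C,C'$ be the products along $\mathcal C,\mathcal C'$. Since $L(-X;z)$ is the adjugate of $L(X;z)$, the product along $\overline{\mathcal A}$ is $\adj A$. As $J\to\infty$ we have, uniformly in $s$, $\det M_J\to0$ and
\[
\tr M_J\to\tr\big\{C'\adj\!\big(\Pi(X)A\Pi(T_0)\big)\,C\,\Pi(X)A\Pi(T_0)\big\}
=(x^\dagger At_0)^2\,(t_0^\dagger C't_0^\perp)\,(x^{\perp\dagger}Cx).
\]
The last two factors have no zeros on $|s|\le s_0$, by \eqref{eq:gentle}. Also $x^\dagger At_0$ is a nonzero constant times $s^*/\sqrt{1+|s|^2}$. So for large $J$, on the circle $|s|=s_0$, the trace has winding number $-2$ and $|\tr M_J|^2>4|\det M_J|$. The two eigenvalues therefore have different moduli on this circle. The larger one has winding number $-2$. Since $\det M_J$ is constant, the smaller one has winding number $2$.

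By \eqref{eq:geo}, a continuous choice of closed admissible deformation would give a continuous eigenline of $M_J(s)$. This would give a continuous nonvanishing eigenvalue on the whole disc $|s|\le s_0$. Its winding number would be $0$, a contradiction. \qquad$\square$

\paragraph{Proof of Theorem \ref{thm:gibbs}}
Uniqueness was proved in \eqref{eq:wr}. By iteration, it suffices to show that a slow deformation exists almost surely and that its tangents have law $\mu_\beta$.

The matrices
\[
z_0^{-1/2}\phi_n^{-1}L_n(z_0)\phi_{n-1}=\operatorname{diag}(z_0^{-1/2},z_0^{1/2})\,R(q_n)^{-1}\in\mathrm{SL}(2,\mathbb C)\subset\mathrm{SL}(4,\mathbb R)
\]
are bounded, independent and identically distributed. By Furstenberg's theorem \cite{Fu}, such a sequence has a positive top Lyapunov exponent $\chi$ if the closed group generated by the support is noncompact and has no reducible subgroup of finite index. Here this group contains the diagonal factor, which has unbounded powers. It also contains $\mathrm{SU}(2)$, which is irreducible on $\mathbb R^4$ and has no proper subgroup of finite index. So $\chi>0$.

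By Oseledets' theorem \cite{Os}, there is almost surely a solution $\psi^\circ$ with $\frac1n\log(a^{n/2}|\psi^\circ_n|)\to\chi$ as $n\to\pm\infty$, and all solutions outside one line have the same growth rate as $n\to+\infty$. The solution $\psi^\circ$ is slow. The tangents $T_n^1$ of its deformation form a stationary process.

To identify its law, consider a second admissible deformation $\widetilde\gamma$, for which $Y_0$ is uniform on $S^2$ and independent of $\gamma$. Its solution $\psi$ almost surely avoids the exceptional line. Since $a^n|\det[\psi_n,\psi_n^\circ]|$ is constant, the angle between the lines of $\psi_n$ and $\psi_n^\circ$ tends to zero. By \eqref{eq:rhomb},
\begin{equation}\label{eq:merge}
\widetilde T_n-T_n^1\to0\qquad(n\to+\infty).
\end{equation}

The map $(Y_n,T_{n+1})\mapsto(\widetilde T_n,Y_{n+1})$ of $S^2\times S^2$ commutes with rotations. By \eqref{eq:rhomb} it preserves the sum of the two vectors, hence their inner product. A rotation invariant measure on $S^2\times S^2$ is determined by the law of the inner product, so this map preserves the product of the area measures. The same is then true of
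\[
(Y_0,T_1,\dots,T_{N+1})\mapsto(\widetilde T_0,\dots,\widetilde T_N,Y_{N+1}).
\]
By the second equation of \eqref{eq:dnls}, the density of the left-hand side is
\[
(1+\beta)^N\prod_{n=2}^{N+1}\cos^{2\beta}\frac{\kappa_n}2
=\Big(\frac{W_1}{W_{N+1}}\Big)^{\beta}(1+\beta)^N\prod_{n=1}^N\cos^{2\beta}\frac{\widetilde\kappa_n}2 .
\]
The first factor on the right is at most $a^{2|\beta|}$ for every $N$. Hence the law of $(\widetilde T_n)_{n\ge0}$ is at most $a^{2|\beta|}$ times the corresponding marginal of $\mu_\beta$.

The chain $\mu_\beta$ is ergodic, since its transition density is positive almost everywhere. Let $f$ be a continuous function of finitely many tangents. By absolute continuity, the averages of $f$ along forward shifts of $\widetilde T$ converge almost surely to $\int f\,d\mu_\beta$. By \eqref{eq:merge}, so do its averages along $T^1$. Stationarity and bounded convergence give $\mathbb E f(T^1)=\int f\,d\mu_\beta$. \qquad$\square$

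\section{Explicit formulas}
We now express the flow of Theorem \ref{thm:main} directly in terms of the initial curve. In this section $q_n$, $t_n$, $\phi_n$ and $[\ ,\ ]_n$ refer to $\gamma^0$. Fix $n$ and $m\ge1$, and put $l=n+m$. Using $b$ as a local coordinate at $z_0$, expand
\[
\phi_{l-1}^{-1}\Psi_l^0(z)=\sum_{j\ge0}\begin{bmatrix}f_j\\ g_j\end{bmatrix}b^j,\qquad z=\frac{1-wb}{w^*-b},
\]
and put $f_j=g_j=0$ for $j<0$. Define the $m\times m$ matrices
\[
\mathsf A=(f^*_{i-j})_{0\le i,j<m},\qquad
\mathsf B=(g^*_{i-j})_{0\le i,j<m},\qquad
\mathsf M=\mathsf A\mathsf A^\dagger+\mathsf B\mathsf B^\dagger,
\]
and the vectors $e(b)=(1,b,\dots,b^{m-1})^{\mathrm T}$, $e_1=e(1)$ and $e_0=e(1/w)$. The $\tau$ functions are $F_n^0=1$ and
\begin{gather*}
F_n^m=\det\mathsf M,\qquad
G_n^m=\begin{vmatrix}\mathsf M&(1-a^{-2})\mathsf Ae_0\\ q_l(\mathsf Ae_0)^\dagger-(\mathsf Be_0)^\dagger&q_l\end{vmatrix},\\[1mm]
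\sigma_n^m=\begin{vmatrix}\mathsf M&\mathsf Ae_1\\ (\mathsf Ae_1)^\dagger&0\end{vmatrix},\qquad
h_n^m=\begin{vmatrix}\mathsf M&\mathsf Ae_1\\ (\mathsf Be_1)^\dagger&0\end{vmatrix}.
\end{gather*}

\begin{thm}[Solution of the initial value problem]\label{thm:tau}\hfill\\
Under the assumptions of Theorem \ref{thm:main}, we have $F_n^m>0$ and the following formulas.
\begin{enumerate}
\item The solution of dNLS is
\[
u_n^m=\frac{w^m}\epsilon\frac{G_n^m}{F_n^m},\qquad
(1+\epsilon^2|u_n^m|^2)\,\Gamma_n^m=\frac{F_{n-1}^{m+1}F_{n+1}^m}{F_n^{m+1}F_n^m}.
\]
\item The curve is
\[
\gamma_n^m=\gamma^0_{n+m}+\epsilon\left[m+\frac{2\sigma_n^m}{F_n^m},\ \frac{2h_n^m}{F_n^m}\right]_{n+m-1}.
\]
\end{enumerate}
If $\kappa_j^0\le K$ for all $j<l$, the formulas for $u_n^m$ and $\gamma_n^m$ remain valid with $(1,\zeta_{l-1}(z))^{\mathrm T}$ in place of $\phi_{l-1}^{-1}\Psi^0_l(z)$, so that $\mathsf A=1$.
\end{thm}

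\paragraph{Proof of Theorem \ref{thm:tau}}
We work in the basis $\phi_{l-1}$ and regard all functions as functions of $b$. Put $\mathcal D_0=1$ and $\mathcal D_{j+1}=D^j_{l-j-1}\mathcal D_j$. Then $\mathcal D_j$ is a polynomial in $b$, is unitary on $|b|=1$, and satisfies
\[
\det\mathcal D_j=b^j,\qquad \mathcal D_j|_{b=1}=1,\qquad \mathcal D_j\Psi_l^0=b^j\,\Psi^j_{l-j}.
\]
Let $y_j=\Psi^j_{l-j}(z_0)/|\Psi^j_{l-j}(z_0)|$, so that $D^j_{l-j-1}=1-(1-b)y_jy_j^\dagger$. Define the rows $v_j=y_j^\dagger\mathcal D_j$. Then
\begin{equation}\label{eq:tel}
\sum_{j<m}v_j^\dagger v_j\Big|_{b=1}=\sum_{j<m}\Pi(Y^j_{l-j-1}),\qquad
\mathcal D_m^\dagger\mathcal D_m=1-(1-|b|^2)\sum_{j<m}v_j^\dagger v_j ,
\end{equation}
where the second identity follows by telescoping.

Give the space of polynomial rows of length two the inner product $\langle v,v'\rangle$ equal to the mean of $vv'^\dagger$ over $|b|=1$. The subspace $\mathcal M_j$ of rows $v\mathcal D_j$, with $v$ polynomial, has codimension $\deg\det\mathcal D_j=j$. For $i<j$, on $|b|=1$, the function
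\[
v\mathcal D_jv_i^\dagger=vD^{j-1}_{l-j}\cdots D^i_{l-i-1}\,y_i
\]
is a polynomial divisible by $b$, so its mean is zero. Since $v_j\in\mathcal M_j$, the rows $v_0,\dots,v_{j-1}$ form an orthonormal basis of $\mathcal M_j^\perp$.

Let $H_0,\dots,H_{m-1}$ be the rows of the $m\times2$ matrix $H(b)=[\mathsf Ae(b),\mathsf Be(b)]$. By definition, $\langle v,H_i\rangle$ is the coefficient of $b^i$ in $v\Psi_l^0$. Thus $H_i\in\mathcal M_{i+1}^\perp$ and $\langle v_i,H_i\rangle=|\Psi^i_{l-i}(z_0)|$. It follows that $H_i=\sum_j\mathsf C_{ij}v_j$, where $\mathsf C$ is lower triangular with diagonal entries $|\Psi^i_{l-i}(z_0)|$. The Gram matrix of the $H_i$ is $\mathsf M$, so $\mathsf M=\mathsf C\mathsf C^\dagger$, and
\begin{equation}\label{eq:gram}
F_n^m=\prod_{j<m}|\Psi^j_{l-j}(z_0)|^2>0,\qquad
\sum_{j<m}v_j^\dagger v_j=H^\dagger\mathsf M^{-1}H .
\end{equation}
The first identity gives $|\Psi_n^m(z_0)|^2=F_{n-1}^{m+1}/F_n^m$. With \eqref{eq:geo}, this proves the formula for $\Gamma_n^m$.

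By \eqref{eq:geo}, $\gamma_n^m=\gamma_l^0-\epsilon\sum_{j<m}Y^j_{l-j-1}$. Put $S=H(1)^\dagger\mathsf M^{-1}H(1)$. By \eqref{eq:tel} and \eqref{eq:gram}, the sum equals $[2S_{11}-m,\,2S_{21}]_{l-1}$. Expansion of the bordered determinants gives $S_{11}=-\sigma_n^m/F_n^m$ and $S_{21}=-h_n^m/F_n^m$. This proves statement 2.

Finally, let $\mathcal D$ be the value of $\mathcal D_m$ at $z=0$, that is, at $b=1/w$. By \eqref{eq:tt}, $t^m_{n-1}$ and $t_n^m$ are positive multiples of $w^m\mathcal Dt_{l-1}$ and $w^m(\mathcal D^\dagger)^{-1}t_l$. Since $\det\mathcal D=w^{-m}$, formula \eqref{eq:frame} gives
\[
\epsilon u_n^m=w^m\,\frac{\det[\mathcal D^\dagger\mathcal D\,t_{l-1},\,t_l]}{t_{l-1}^\dagger t_l}
=w^m\,(q_l,\,-1)\,\mathcal D^\dagger\mathcal D\begin{bmatrix}1\\0\end{bmatrix}.
\]
By \eqref{eq:tel} and \eqref{eq:gram}, this equals
\[
w^m\Big\{q_l-(1-a^{-2})\big(q_l(\mathsf Ae_0)^\dagger-(\mathsf Be_0)^\dagger\big)\mathsf M^{-1}\mathsf Ae_0\Big\}=w^m\frac{G_n^m}{F_n^m}.
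\]
The last assertion of the theorem holds because dividing $\Psi_l^0$ by a holomorphic scalar which is nonzero at $z_0$ leaves every $\mathcal D_j$ unchanged. \qquad$\square$

\end{document}
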